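\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\OO}{\mathcal O}
\newcommand{\DD}{\mathcal D}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\CC}{\mathbb C}
\newcommand{\one}{\mathbf 1}
\newcommand{\ee}{\mathbf e}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\mathrm d}
\newcommand{\gr}{\simeq_{\mathrm{gr}}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title{On twisted tensor products of Cuntz algebras and their gauge actions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\OO^u$ be generated by $k$ Cuntz families of sizes $n_1,\dots,n_k$ which commute up to unitary matrices $u_{ij}$. For aperiodic twists we prove that $\OO^u$ and $\OO^v$ are gauge-equivariantly isomorphic if and only if every $\det u_{ij}/\det v_{ij}$ is a root of unity of order dividing a power of $n_1\cdots n_k$. For a closed subgroup $G$ of the gauge torus, all these algebras are $G$-equivariantly isomorphic to $\OO_{n_1}\otimes\dots\otimes\OO_{n_k}$ if and only if $G$ does not contain the flow $(n_1^{\ii t},\dots,n_k^{\ii t})$. We also find all pairs $(q,G)$ for which the known isomorphism $\OO_n\otimes_q\OO_m\simeq\OO_n\otimes\OO_m$ can be chosen $G$-equivariant.
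\end{abstract}

\section{Introduction}

\textbf{1.} Deformed commutation relations often generate a $C^*$-algebra which does not depend on the deformation parameter. This was shown for small deformations of the Cuntz--Toeplitz relations in \cite{JSW}, and for the Fock representation of the $q$-CCR with $-1<q<1$ in \cite{Ku}. For $|q|=1$, Kuzmin, Ostrovskyi, Proskurin and Yakymiv \cite{KOPY} studied the algebra $\OO_n\otimes_q\OO_m$ generated by two Cuntz families with $t_bs_a=qs_at_b$, and proved that
\begin{equation}\label{source}
\OO_n\otimes_q\OO_m\simeq\OO_n\otimes\OO_m .
\end{equation}
They report that Weber obtained a multiparameter analogue independently; see also \cite{KOPWY}.

These relations are a special case of the following ones. Fix $k\ge2$ and $n_1,\dots,n_k\ge2$. A \emph{twist} is a family of unitaries $u_{ij}$ on $\CC^{n_i}\otimes\CC^{n_j}$, $i<j$, satisfying the Yang--Baxter equations $u_{ij}u_{il}u_{jl}=u_{jl}u_{il}u_{ij}$ for $i<j<l$. Let $\OO^u$ be the universal $C^*$-algebra generated by $s_{ia}$, $i=\overline{1,k}$, $a=\overline{1,n_i}$, subject to
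\[
s_{ia}^*s_{ib}=\delta_{ab}\one,\qquad \sum_a s_{ia}s_{ia}^*=\one,\qquad
s_{jb}s_{ia}=\sum_{c,d}(u_{ij})_{cd,ab}\,s_{ic}s_{jd},\quad i<j .
\]
A scalar twist $u_{ij}=q_{ij}\one$ gives the algebra $\OO^q$, which for $k=2$ is $\OO_{n_1}\otimes_q\OO_{n_2}$. The trivial twist gives $\OO^1=\OO_{n_1}\otimes\dots\otimes\OO_{n_k}$. Permutation matrices give the algebras of single-vertex $k$-graphs.

Earlier work on the dependence of $\OO^u$ on $u$ is mostly $K$-theoretic. For $2$-graphs the $K$-groups were computed in \cite{Ev}. Their independence of the factorization rules in higher rank was conjectured in \cite{BOS}, and their invariance under homotopies of twists was proved in \cite{FGS}. Isomorphisms such as \eqref{source} are then supplied by the Kirchberg--Phillips theorem, which says nothing about the \emph{gauge action}
\[
\gamma_z(s_{ia})=z_is_{ia},\qquad z\in\TT^k .
\]
In the algebraic setting it is known that graded $K$-theory does not determine higher-rank graph algebras up to graded isomorphism \cite{HMPS}.

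\medskip\noindent
\textbf{2.} We determine how much of the gauge symmetry survives the untwisting. Write $\simeq_G$ for an isomorphism which is equivariant for a closed subgroup $G\subset\TT^k$, and $\gr$ when $G=\TT^k$. Put
\[
N=n_1\cdots n_k,\quad R=\ZZ[1/N],\quad \mu=e^{2\pi\ii R},\quad
\Sigma=\{(n_1^{\ii t},\dots,n_k^{\ii t}) : t\in\RR\}.
\]
Thus $\mu$ consists of the roots of unity whose order divides a power of $N$.

The endomorphisms $\varphi_i(x)=\sum_as_{ia}xs_{ia}^*$ commute. We call $u$ \emph{aperiodic} if the maps $\varphi_p=\varphi_1^{p_1}\cdots\varphi_k^{p_k}$, $p\in\ZZ_+^k$, have pairwise distinct restrictions to the fixed point algebra of $\gamma$. Scalar twists, diagonal twists and aperiodic $k$-graphs have this property. So does every twist if the $n_i$ are multiplicatively independent.

Our main result is Theorem~\ref{main}. If $u$ is aperiodic and $v$ is any twist, then
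\[
\OO^u\gr\OO^v\iff v\text{ is aperiodic and }\frac{\det u_{ij}}{\det v_{ij}}\in\mu\text{ for all }i<j .
\]
In particular, every aperiodic twist can be replaced by a scalar one without changing the gauge action. No homotopy between $u$ and $v$ is assumed.

For an arbitrary closed subgroup $G$, Theorem~\ref{sub} states that
\[
\OO^u\simeq_G\OO_{n_1}\otimes\dots\otimes\OO_{n_k}\ \text{ for all aperiodic }u\iff\Sigma\not\subset G .
\]
The isomorphism \eqref{source} is the case where $k=2$, $u$ is scalar and $G$ is trivial. For the algebras of \cite{KOPY}, Theorem~\ref{two} gives the complete answer:
\[
\OO_n\otimes_q\OO_m\simeq_G\OO_n\otimes\OO_m\iff \Sigma\not\subset G\ \text{ or }\ q\in\mu .
\]
For example, when $n=2$ and $m=3$, the isomorphism can be made equivariant for any given proper closed subgroup of $\TT^2$. It can be made equivariant for $\TT^2$ exactly when $q$ has order $2^a3^b$.

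We do not classify pairs of periodic twists, and we do not treat the Toeplitz extensions. For $k\ge3$ and $\Sigma\subset G\ne\TT^k$, we show that the $G$-equivariant class of $\OO^1$ contains only countably many scalar twists, but we do not list them.

\medskip\noindent
\textbf{3.} Determinants are known invariants for $\ZZ^2$-actions and cocycle $\ZZ^2$-actions on UHF algebras \cite{KM,MS}. For larger $k$ we have to control Chern numbers of higher degree as well. The main new step shows that for twists these give no further obstruction. We regard the letters of a word as particles on a circle. Carrying a particle around the circle gives commuting unitaries, the operators familiar from Yang's work \cite{Ya}, and their commutativity makes the higher Chern--Simons terms vanish.

The other tools are Matui's uniqueness theorem for $\ZZ^k$-actions \cite{Ma} and, in Section~3, the classification theorem of Gabe and Szab\'o \cite{GS}. The idea of comparing two objects by tensoring one with an inverse of the other comes from \cite{DP}. Lemma~\ref{absorb} is a graded form of the absorption argument of \cite{Ro,Sz}.

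\section{The case $G=\TT^k$}

\subsection{Auxiliary results}

Let $e_1,\dots,e_k$ be the standard basis of $\ZZ^k$. Put $e_I=\sum_{i\in I}e_i$ and $\ee=(1,\dots,1)$.

\subsubsection{Product systems}

By \cite[Theorems 2.1, 2.2]{FS}, twists correspond to \emph{product systems}. A product system is a family of Hilbert spaces $E_p$, $p\in\ZZ_+^k$, with $E_{e_i}=\CC^{n_i}$ and an associative multiplication which induces unitaries $E_p\otimes E_{p'}\to E_{p+p'}$. For $i<j$, $\xi\in E_{e_i}$ and $\eta\in E_{e_j}$, the product $\eta\xi$ is the image of $u_{ij}(\xi\otimes\eta)$ under multiplication.

The algebra $A=\OO^u$ is non-zero. Indeed, it acts by left multiplication on $\bigoplus_{g\in\ZZ^k}\varinjlim_rE_{g+r\ee}$, the limits being taken along right multiplication by a unit vector of $E_\ee$. So we may identify $E_p$ with the span of the words of degree $p$ in the $s_{ia}$. The spaces $E_pE_{p'}^*$ span a dense subalgebra, and $\varphi_p(x)=\sum\xi x\xi^*$, summed over an orthonormal basis of $E_p$.

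The fixed point algebra $A_0$ of $\gamma$ is the closed union of the matrix algebras $E_pE_p^*=\mathbb B(E_p)$. Hence $A_0=\bigotimes_{\ZZ_+}\mathbb B(E_\ee)\simeq M_{N^\infty}$, and $\varphi_\ee$ is the one-sided shift. Moreover,
\begin{equation}\label{core}
A_0=\mathbb B(E_p)\otimes\varphi_p(A_0),\qquad \xi x=\varphi_p(x)\xi\quad(\xi\in E_p).
\end{equation}
The tracial state of any UHF algebra is denoted by $\tau$.

\subsubsection{Graded algebras}

A \emph{graded algebra} is a unital separable $C^*$-algebra $A$ with an action of $\TT^k$. Its spectral subspaces are $A_p$, $p\in\ZZ^k$. Graded homomorphisms are unital and equivariant. For two graded algebras put
\[
A\circ A'=\overline{\sum\nolimits_pA_p\otimes A'_p}\subset A\otimes_{\min}A',
\]
graded by $p$. This operation is associative and commutative.

We call $A$ \emph{split} if there are unitaries $\lambda_p\in A_p$ with $\lambda_p\lambda_{p'}=\lambda_{p+p'}$. In that case $A=A_0\rtimes\ZZ^k$.

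Let $\mathsf B(A)\subset A\otimes\mathbb K(\ell^2(\ZZ^k))$ be the closed span of the elements $a\otimes\mathsf e_{p,p'}$ with $a\in A_{p'-p}$. Put $\beta_g(a\otimes\mathsf e_{p,p'})=a\otimes\mathsf e_{p+g,p'+g}$. This is the crossed product $A\rtimes\TT^k$ with its dual action. All our graded algebras satisfy $\one\in\operatorname{span}A_pA_p^*$ for every $p$, so $A_0$ is a full corner of $\mathsf B(A)$.

\subsubsection{A model action}

An action on a UHF algebra is \emph{strongly outer} if every non-trivial group element acts by an outer automorphism of the tracial weak closure.

\begin{theorem}[\cite{Ma}, Theorem 5.4]\label{matui}
Let $\alpha,\alpha'$ be strongly outer actions of $\ZZ^k$ on $M_{N^\infty}$. There are an automorphism $\psi$ and an $\alpha$-cocycle $(c_g)$ such that $\psi\alpha'_g\psi^{-1}=\Ad c_g\circ\alpha_g$. Moreover, $c_g=\lim_ly_l\alpha_g(y_l^*)$ for some unitaries $y_l$.
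\end{theorem}

Consider the automorphism
\[
\delta^0=\bigotimes_{l\ge1}\Ad\operatorname{diag}(1,\zeta_l,\dots,\zeta_l^{N-1}),\qquad\zeta_l=e^{2\pi\ii/N^l},
\]
of $M_{N^\infty}$. The tensor product of the first $l$ diagonal matrices has every $N^l$-th root of unity as a simple eigenvalue. Let $\mathsf p\in M_N$ be the projection onto $\CC(1,\dots,1)$. Then the $\delta^0$-orbit of $\mathsf p^{\otimes l}$ consists of $N^l$ projections with sum $\one$.

Let $D\simeq M_{N^\infty}$ be the tensor product of $k$ infinite sequences of copies of $M_{N^\infty}$. Let $\delta_{e_i}$ act by $\delta^0$ on each copy in the $i$-th sequence, and trivially on the other copies. Put $\DD=D\rtimes_\delta\ZZ^k$, with canonical unitaries $\lambda_g$. The following properties are immediate.
\begin{enumerate}
\item[(D1)] $D$ is the closed increasing union of $\delta$-invariant unital matrix subalgebras.
\item[(D2)] For every power $L$ of $N$ there are projections $\mathsf p^L_a\in D$, $a\in\ZZ^k/L\ZZ^k$, with sum $\one$, such that $\delta_g(\mathsf p^L_a)=\mathsf p^L_{a+g}$ and $\mathsf p^{NL}_a\le\mathsf p^L_a$.
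\item[(D3)] For $g\ne0$, the non-trivial automorphism by which $\delta_g$ acts on one $k$-tuple of copies is repeated on infinitely many tensor factors.
\end{enumerate}

\begin{lemma}\label{split}
If $S$ is split and $S_0\simeq M_{N^\infty}$, then $S\circ\DD\gr\DD$.
\end{lemma}

\begin{proof}
Write $S=S_0\rtimes_\alpha\ZZ^k$, so that $S\circ\DD=(S_0\otimes D)\rtimes_{\alpha\otimes\delta}\ZZ^k$. By (D3), for $g\ne0$ both $\delta_g$ and $\alpha_g\otimes\delta_g$ move some central sequence by a fixed positive amount in the trace norm. So both actions are strongly outer. The cocycle conjugacy of Theorem~\ref{matui} gives a graded isomorphism of the crossed products.
\end{proof}

\subsection{The determinant obstruction}

Let $A$ be a unital $C^*$-algebra with a tracial state $\tau$ such that $\tau_*K_0(A)=R$. The determinant of \cite{HS} is a homomorphism $\Delta$ from the identity component of $U_\infty(A)$ to $\RR/R$, with $\Delta(e^{2\pi\ii h})=\tau(h)$. It is invariant under unital $\tau$-preserving endomorphisms, and it vanishes on commutators of unitaries.

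\begin{lemma}\label{nec}
If there is a graded homomorphism $\psi\colon\OO^v\to\OO^u$, then
\begin{equation}\label{det}
\det u_{ij}/\det v_{ij}\in\mu\quad\text{for all }i<j.
\end{equation}
\end{lemma}

\begin{proof}
Denote the generators of $\OO^v$ by $s'_{ia}$. The elements $z_i=\sum_a\psi(s'_{ia})s_{ia}^*$ are unitaries of degree $0$, and $\psi(s'_{ia})=z_is_{ia}$. Regard $u_{ij}$ and $v_{ij}$ as elements of $\mathbb B(E_{e_i+e_j})$, using the basis $s_{ia}s_{jb}$. Applying $\psi$ to the commutation relation of $\OO^v$ gives
\begin{equation}\label{z}
z_j\varphi_j(z_i)\,u_{ij}=z_i\varphi_i(z_j)\,v_{ij}.
\end{equation}
The unitary group of $M_{N^\infty}$ is connected and $\Delta\circ\varphi_i=\Delta$. Hence $\Delta(u_{ij})=\Delta(v_{ij})$. Finally, if $\det u_{ij}=e^{2\pi\ii\theta}$, then $\Delta(u_{ij})=\theta/(n_in_j)$ modulo $R$, and likewise for $v_{ij}$.
\end{proof}

\subsection{Aperiodic twists}

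For every graded algebra $A$ there is a graded embedding $\iota\colon A\to A\circ\DD$, given by $\iota(a)=a\otimes\lambda_p$ for $a\in A_p$.

\begin{lemma}\label{absorb}
For $A=\OO^u$ the following are equivalent:
\[
\text{\rm(i) $u$ is aperiodic;}\qquad\text{\rm(ii) }A\gr A\circ\DD;\qquad\text{\rm(iii) }A_0'\cap A=\CC\one .
\]
\end{lemma}

\begin{proof}
(i)$\Rightarrow$(ii). The endomorphisms $\varphi_p$ extend to an action $\varphi$ of $\ZZ^k$ on $\widetilde A=\varinjlim(A_0,\varphi_\ee)=\bigotimes_\ZZ\mathbb B(E_\ee)$. Suppose that $\varphi_g=\Ad z$ on the weak closure. Since $\varphi_\ee$ commutes with $\varphi_g$, the unitary $z$ is an eigenvector of $\varphi_\ee$. The Bernoulli shift is mixing, so $z$ is a scalar, and $g=0$ by (i). Thus $\varphi$ is strongly outer.

Let $M\subset D$ be a subalgebra as in (D1). Theorem~\ref{matui}, through the maps $\Ad y_l^*\circ\psi$, provides unital homomorphisms $\rho\colon M\to\widetilde A$ for which all $\|\varphi_i\rho-\rho\delta_{e_i}\|$ are arbitrarily small. After a small perturbation and composition with a power of $\varphi_\ee$, we may assume that $\rho(M)\subset A_0$.

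Let $\mathsf f\in M\otimes M$ be the flip unitary, and put $y=(\rho\otimes\id)(\mathsf f)\in A_0\otimes D$. The flip is invariant under $\delta\otimes\delta$. By \eqref{core},
\[
\iota(s_{ia})\,y=(\varphi_i\otimes\delta_{e_i})(y)\,\iota(s_{ia}),
\]
and the right side is as close to $y\,\iota(s_{ia})$ as we wish. Also $y^*(\one\otimes x)y=\iota(\rho(x))$ for $x\in M$.

Letting $M$ increase, we get unitaries $y_l$ of degree $0$ such that
\[
\|[y_l,\iota(a)]\|\to0,\qquad\operatorname{dist}(y_l^*by_l,\iota(A))\to0\qquad(a\in A,\ b\in A\circ\DD).
\]
By the intertwining argument of \cite[Proposition 2.3.5]{Ro}, for a suitable subsequence the maps $\Ad(y_{l_1}\cdots y_{l_r})\circ\iota$ converge pointwise to an isomorphism. It is graded.

(ii)$\Rightarrow$(iii). The relative commutant is gauge invariant, and its part of degree $0$ is $\CC\one$. Let $z\in(A\circ\DD)_g$ with $g\ne0$. By (D3) there are $c>0$ and a sequence $x_l$ in remote tensor factors of $D$ such that $\|[z,\one\otimes x_l]\|\to c\|z\|$. So $z=0$ if it commutes with $(A\circ\DD)_0$.

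(iii)$\Rightarrow$(i). Suppose that $\varphi_p=\varphi_{p'}$ on $A_0$. By \eqref{core}, $\mathbb B(E_p)=\mathbb B(E_{p'})$. Hence there are orthonormal bases $(\xi_a)$ of $E_p$ and $(\eta_a)$ of $E_{p'}$ with $\xi_a\xi_b^*=\eta_a\eta_b^*$. The unitary $\sum_a\xi_a\eta_a^*$ has degree $p-p'$ and commutes with both factors in \eqref{core}. So $p=p'$.
\end{proof}

\subsection{Factorizing families}

In this subsection and the next two, $u$ and $v$ are arbitrary twists satisfying \eqref{det}, with product systems $E$ and $F$.

For $L\ge1$, identify $E_{Le_i}$ and $F_{Le_i}$ with $(\CC^{n_i})^{\otimes L}$. The twist $u^L$ of the product system $(E_{Lp})_p$ is a product of $L^2$ copies of $u_{ij}$, each acting on two legs. Thus
\[
\det u_{ij}^L=(\det u_{ij})^{L^2(n_in_j)^{L-1}} .
\]
By \eqref{det} there is a power $L_0$ of $N$ such that $\det u^L_{ij}=\det v^L_{ij}$ for all $L$ in $\mathcal L=\{L_0,NL_0,N^2L_0,\dots\}$.

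We treat all $L\in\mathcal L$ at once. For $I\subset\{1,\dots,k\}$, multiplication in increasing order identifies both $E_{Le_I}$ and $F_{Le_I}$ with $\bigotimes_{i\in I}(\CC^{n_i})^{\otimes L}$. Let $\mathcal U_I$ be the unitary group of the $C^*$-product over $L\in\mathcal L$ of the corresponding matrix algebras. Its elements are sequences of unitaries $F_{Le_I}\to E_{Le_I}$. Smoothness refers to the supremum norm, so it includes bounds uniform in $L$. The symbol $\tau$ now denotes the sequence of normalized traces.

For disjoint $J,J'$ and $U\in\mathcal U_J$, $U'\in\mathcal U_{J'}$, define $U\boxtimes U'\in\mathcal U_{J\cup J'}$ by $\xi\eta\mapsto(U\xi)(U'\eta)$. This product is associative. Fix
\[
0<\varepsilon_1<\dots<\varepsilon_k=\varepsilon=1/(4k^2).
\]

\begin{proposition}\label{family}
There are smooth maps $U_I\colon\RR^I/\RR e_I\to\mathcal U_I$ with the following properties.
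\begin{enumerate}
\item[\rm(F1)] If $I=J\sqcup J'$ and $\min x_{J'}-\max x_J>\varepsilon_{|I|}$, then $U_I(x)=U_J(x_J)\boxtimes U_{J'}(x_{J'})$.
\item[\rm(F2)] If $|I|$ is even, the form $\Omega_I=\tau\bigl((U_I^{-1}\dd U_I)^{|I|-1}\bigr)$ has integral $0$ over $\RR^I/\RR e_I$.
\end{enumerate}
\end{proposition}

Let $Y_s\subset\RR^I/\RR e_I$ be the set of points whose coordinates, listed in increasing order, have no gap larger than $s$. The largest gap is a continuous, positively homogeneous function, positive away from the origin. So $Y_s$ is a star-shaped closed ball. Outside $Y_{\varepsilon_{|I|}}$, condition (F1) makes $U_I$ locally a function of $|I|-2$ variables. Hence $\Omega_I$ is supported in $Y_{\varepsilon_{|I|}}$.

\begin{proof}
We use induction on $|I|$, with $U_I=\one$ for $|I|\le1$.

Let $I=\{i,j\}$ with $i<j$. Then (F1) prescribes the value $\one$ when $x_i$ is to the left of $x_j$, and $(u_{ij}^L(v_{ij}^L)^{-1})_L$ when it is to the right. The latter unitaries have determinant $1$, so their sequence equals $e^{\ii h}$ with $h=h^*$, $\tau(h)=0$ and $\|h\|\le2\pi$. Take $U_I=e^{\ii\chi(x_i-x_j)h}$, where $\chi$ is a smooth step from $0$ to $1$ inside $[-\varepsilon_2,\varepsilon_2]$.

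Now let $|I|=r+1\ge3$. Outside $Y_{\varepsilon_r}$, the formula in (F1), used at any gap larger than $\varepsilon_r$, defines a smooth map $U^\circ$. It does not depend on the gap, by the induction hypothesis and associativity.

\emph{Step 1: passing to a torus.} For $J\subset I$ define a unitary $Z_J$ on each $E_{Le_I}$ by
\[
Z_J(\xi\eta)=\eta\xi,\qquad\xi\in E_{Le_J},\ \eta\in E_{Le_{I\setminus J}} .
\]
Associativity gives $Z_{J'}Z_J=Z_{J\cup J'}$ for disjoint $J,J'$, and $Z_I=\one$. So the unitaries $Z_{\{i\}}$ commute and have product $\one$. Choose commuting self-adjoint $h_i$, bounded uniformly in $L$, with $Z_{\{i\}}=e^{\ii h_i}$ and $\sum h_i=0$. Put $Z(x)=\exp(\ii\sum x_ih_i)$. Define $Z'_J$ and $Z'(x)$ in the same way for $F$. For $U\in\mathcal U_J$ and $U'\in\mathcal U_{I\setminus J}$ we have
\begin{equation}\label{rot}
Z_J(U\boxtimes U')Z_J'^{-1}=U'\boxtimes U .
\end{equation}

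Setting one coordinate to $0$, identify $\RR^I/\RR e_I$ with $\RR^r$. Put $T=\RR^r/\ZZ^r$. The sets $Y_s$ with $s\le\varepsilon$ lie in the open cube $(-\frac12,\frac12)^r$, and we regard them as subsets of $T$.

A point of $T$ is a configuration of $r+1$ points on a circle, up to rotation. Cutting the circle at the largest gap gives a representative $x$ of diameter $\max x-\min x<1-\varepsilon_r$. On $T\setminus Y_{\varepsilon_r}$ define
\[
\Phi^\circ=Z(x)^{-1}U^\circ(x)Z'(x),
\]
using any representative of diameter less than $1-\varepsilon_r$.

This is well defined. Two distinct such representatives have the form $x$ and $x+e_J$ with $\emptyset\ne J\ne I$. The bounds on the diameters show that the coordinates in $J$ lie more than $\varepsilon_r$ to the left of the others in $x$, and more than $\varepsilon_r$ to the right of them in $x+e_J$. By \eqref{rot}, $U^\circ(x+e_J)=Z_JU^\circ(x)Z_J'^{-1}$, while $Z(x+e_J)=Z_JZ(x)$ and $Z'(x+e_J)=Z'_JZ'(x)$.

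\emph{Step 2: extending over the ball.} Let $\partial\subset T$ be the set of points having some coordinate equal to $\frac12$. Let $\pi_l\colon T\to\partial$ replace the $l$-th coordinate by $\frac12$. Put
\[
\Psi_0=\one,\qquad\Psi_l=\bigl((\Phi^\circ\Psi_{l-1}^{-1})\circ\pi_l\bigr)\,\Psi_{l-1},\quad l=\overline{1,r}.
\]
By induction, $\Psi_l=\Phi^\circ$ on $\pi_1(T)\cup\dots\cup\pi_l(T)$. So $\Psi_r$ is defined on all of $T$ and agrees with $\Phi^\circ$ on $\partial$.

Take $\varepsilon_r<s<\varepsilon_{r+1}$. The set $T\setminus\operatorname{int}Y_s$ deformation retracts radially onto $\partial$, so $\Phi^\circ$ and $\Psi_r$ are homotopic on it. By homotopy extension and smoothing, there is a smooth map $\Phi\colon T\to\mathcal U_I$ which is homotopic to $\Psi_r$ and equals $\Phi^\circ$ outside $Y_{\varepsilon_{r+1}}$.

Define $U_I=Z\Phi Z'^{-1}$ at points of diameter less than $\frac12$, and $U_I=U^\circ$ outside $Y_{\varepsilon_{r+1}}$. These open sets cover $\RR^r$, and the definitions agree on the overlap. Thus (F1) holds.

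\emph{Step 3: the integral.} Let $r\ge3$ be odd. The integral $\int_T\tau((\Phi^{-1}\dd\Phi)^r)$ is a homotopy invariant of $\Phi$, additive under pointwise products. It vanishes for maps independent of one coordinate, and $\Psi_r$ is a product of such maps. So it vanishes for $\Phi$.

Put $a=\ii\sum h_i\,\dd x_i$, and define $a'$ in the same way for $F$. For $X=Z\Phi Z'^{-1}$, the form $X^{-1}\dd X$ is conjugate to
\[
\omega=\Phi^{-1}a\Phi+\Phi^{-1}\dd\Phi-a' .
\]
The form $\tau(\omega^r)$ is defined on $T$. It equals $\Omega_I$ on $Y_{\varepsilon_{r+1}}$. It vanishes elsewhere, since there it is computed locally from $U^\circ$.

For flat connections $\nabla,\nabla'$, the form $\tau((\nabla'-\nabla)^r)$ is a fixed non-zero multiple of their Chern--Simons form. So its integral over $T$ is additive along a chain of flat connections. Apply this to the chain
\[
\dd+a',\qquad\dd,\qquad\dd+\Phi^{-1}\dd\Phi,\qquad\dd+\Phi^{-1}\dd\Phi+\Phi^{-1}a\Phi .
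\]
We obtain
\[
\int\Omega_I=-\int_T\tau(a'^r)+\int_T\tau\bigl((\Phi^{-1}\dd\Phi)^r\bigr)+\int_T\tau(a^r).
\]
The $h_i$ commute, so $a\wedge a=0$, and likewise $a'\wedge a'=0$. All three terms vanish.
\end{proof}

\subsection{A projection with trivial Chern character}

Let $F^\circ$ be the product system with the same Hilbert spaces as $F$ and the opposite multiplication, $\eta^\circ\xi^\circ=(\xi\eta)^\circ$. Let $\check\OO^v$ be its $C^*$-algebra with the grading reversed. Put
\[
C=C^{u,v}=\OO^u\circ\check\OO^v,\qquad\text{so that }C_0\simeq M_{N^\infty}.
\]
For a linear map $U\colon F_p\to E_p$ put $w(U)=\sum U\xi\otimes(\xi^\circ)^*\in C_p$, summed over an orthonormal basis of $F_p$. The Cuntz relations give
\begin{equation}\label{w}
w(U)w(U')=w(U\boxtimes U'),\qquad w(U)w(U')^*=UU'^*\otimes\one,
\end{equation}
where in the second formula $U$ and $U'$ have the same degree. They also show that $w(U)$ is unitary when $U$ is. So every $C_p$ contains a unitary. Taking identity maps shows that $C^{v,v}$ is split.

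Let $\mathcal B\subset\prod_{L\in\mathcal L}\mathsf B(C)$ be the closed span of the elements
\[
a[p,p']=(a_L\otimes\mathsf e_{Lp,Lp'})_L,\qquad a_L\in C_{L(p'-p)},\quad\sup_L\|a_L\|<\infty .
\]
Put $\beta_g(a[p,p'])=a[p+g,p'+g]$. Then $\mathcal B\simeq(\prod_LC_0)\otimes\mathbb K$, and $\tau(a[p,p'])=\delta_{pp'}(\tau(a_L))_L$ is a $\beta$-invariant trace on finite matrices, with values in $\ell^\infty(\mathcal L)$.

In matrix algebras over $C_0$, unitaries are joined to $\one$ by paths of uniformly bounded length, and projections of equal trace are equivalent. Hence
\begin{equation}\label{KB}
K_1(\mathcal B)=0,\qquad\tau_*\colon K_0(\mathcal B)\to\ell^\infty(\mathcal L)\text{ is injective}.
\end{equation}

Let $\mathcal M$ be the algebra of continuous maps $f\colon\RR^k\to M_{k+1}(\mathcal B)$ such that $f(t-g)=\beta_gf(t)$ for $g\in N\ZZ^k$. It is the section algebra of a flat bundle over $\RR^k/N\ZZ^k$. The smooth sections which locally take values in a finite matrix corner form a dense subalgebra, closed under holomorphic functional calculus. For a projection $P$ in this subalgebra, the Chern form
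\[
\ch(P)=\tau\bigl(P\exp(\dd P\,\dd P)\bigr)
\]
is a closed form on the torus. Cohomology classes are taken for each $L$ separately.

\begin{lemma}\label{chern}
If $\ch(P)$ and $\ch(Q)$ are cohomologous, then $[P]=[Q]$ in $K_0(\mathcal M)$.
\end{lemma}

\begin{proof}
Give the torus its standard cell structure, whose closed cells are the coordinate subtori $T^I$. For even $|I|$, integration of the Chern form over $T^I$ is the pairing with a cyclic cocycle \cite[Chapter III]{Co}, so it defines a homomorphism on $K_0(\mathcal M|_{T^I})$. On the $K_0$-group of the ideal of the open cell, which is $K_0(\mathcal B)$ by Bott periodicity, this homomorphism is a non-zero multiple of $\tau_*$.

Put $x=[P]-[Q]$. By \eqref{KB}, $x$ vanishes on the $0$-skeleton. If it vanishes on the $(r-1)$-skeleton, its restriction to the $r$-skeleton comes from an element of $\bigoplus_{|I|=r}K_r(\mathcal B)$. For odd $r$ this group is zero. For even $r$ every component of the element has trace $0$, so the element is zero by \eqref{KB}. Induction on $r$ finishes the proof.
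\end{proof}

\begin{proposition}\label{proj}
There is a smooth projection $P\in\mathcal M$ such that $P(t-g)=\beta_gP(t)$ for all $g\in\ZZ^k$, each $P(t)$ is equivalent to $\one[0,0]$, and $\ch(P)-1$ is exact on $\RR^k/\ZZ^k$.
\end{proposition}

\begin{proof}
Choose the \emph{cuts} $y_a=(a+1)/(k+2)$, $a=\overline{0,k}$. The open sets
\[
O_a=\{t\in\RR^k:\operatorname{dist}(t_i,y_a+\ZZ)>\varepsilon\text{ for all }i\}
\]
cover $\RR^k$, since $k$ coordinates cannot be close to all $k+1$ cuts. Choose smooth $\ZZ^k$-periodic real functions $\rho_a$, supported in $O_a$, with $\sum\rho_a^2=1$.

On $O_a$ let $p_a(t)=\lceil y_a\ee-t\rceil\in\ZZ^k$, rounded coordinatewise. It is locally constant, and $p_a(t-g)=p_a(t)+g$. For $a\le b$ and $t\in O_a\cap O_b$, let $J$ be the set of $i$ whose fractional part $\{t_i\}$ lies in $(y_a,y_b)$. Then $p_b-p_a=e_J$. Put
\[
w_{ab}(t)=w\bigl(U_J((\{t_i\})_{i\in J})\bigr),\qquad w_{ba}=w_{ab}^* .
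\]
By (F1) and \eqref{w}, $w_{ab}w_{bc}=w_{ac}$. Therefore
\[
P=\bigl(\rho_a\rho_b\,w_{ab}[p_a,p_b]\bigr)_{a,b=0}^k
\]
is a smooth projection with the required equivariance.

Fix a point, and let $a_0<\dots<a_s$ be the indices $a$ for which it lies in $O_a$. Near this point $P=VV^*$, where $V$ is the column with entries $\rho_aw_{aa_0}[p_a,p_{a_0}]$. Since $V^*V=\one[p_{a_0},p_{a_0}]$, the projection $P(t)$ is equivalent to $\one[0,0]$.

Let $J_l$ be the set of $i$ with $y_{a_{l-1}}<\{t_i\}<y_{a_l}$. Let $\omega_l=U_{J_l}\dd U_{J_l}^{-1}$, acting on the $l$-th factor of $E_{Le_{J_1}}\otimes\dots\otimes E_{Le_{J_s}}$. By \eqref{w}, $w_{a_0a_l}\dd w_{a_0a_l}^*=\omega_1+\dots+\omega_l$. So the connection form of $P$ is
\[
V^*\dd V=\sum_{l=1}^sf_l\,\omega_l,\qquad f_l=\sum_{l'\ge l}\rho_{a_{l'}}^2 .
\]
This is a tensor product of connections with curvatures $\dd f_l\wedge\omega_l+(f_l^2-f_l)\omega_l^2$. Since $\tau(\omega_l^{2m})=0$ for $m\ge1$, we get
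\[
\ch(P)=\prod_l(1+\eta_l),\qquad
\eta_l=\sum_{m\ge1}\frac{(f_l^2-f_l)^{m-1}}{(m-1)!}\,\dd f_l\wedge\tau(\omega_l^{2m-1}).
\]
As $\eta_l^2=0$, the globally defined closed form $\log\ch(P)$ is locally $\sum_l\eta_l$. It suffices to show that it is exact, that is, that its integrals over the coordinate subtori vanish.

Let $|I|=2m>0$, and restrict to $t_i=0$ for $i\notin I$ and $t_i\in(0,1)$ for $i\in I$. Then $J_l\subset I$. The form $\omega_l$ depends on $|J_l|-1$ variables, so $\tau(\omega_l^{2m-1})=0$ unless $J_l=I$. Fix $i_0\in I$, and consider the smooth function
\[
f(t)=\sum_{a:\ y_a>t_{i_0}}\rho_a(t)^2 .
\]
We claim that the top component of $\log\ch(P)$ on this cube is
\begin{equation}\label{top}
-\frac{(f^2-f)^{m-1}}{(m-1)!}\,\dd f\wedge\Omega_I .
\end{equation}
If $J_l=I$ for some $l$, then $f=f_l$ and the claim is clear. Otherwise the top component vanishes, and there are two possibilities. Either some cut $y_{a_l}$ separates the $t_i$, $i\in I$, and then $\Omega_I=0$. Or all these $t_i$ lie on one side of all the cuts $y_{a_l}$, and then $f$ is locally constant. This proves the claim.

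On the support of $\Omega_I$ the coordinates differ by at most $k\varepsilon<y_0=1-y_k$. Also $f=1$ for $t_{i_0}\le y_0$, and $f=0$ for $t_{i_0}\ge y_k$. So along every line parallel to $e_I$ in this support, $f$ passes from $1$ to $0$ inside the cube. Integrating first along these lines, we see that the integral of \eqref{top} is a constant multiple of $\int\Omega_I$. It vanishes by (F2).
\end{proof}

\subsection{The isomorphism $\OO^u\gr\OO^v$}

\begin{proposition}\label{flat}
If \eqref{det} holds, then $M_\nu(C^{u,v}\circ\DD)$ is split for some power $\nu$ of $N$.
\end{proposition}

\begin{proof}
\emph{Step 1: comparing consecutive scales.} Let $P=(P_L)_L$ be given by Proposition~\ref{proj}. Put $Q_L(t)=P_{NL}(t/N)$. Then $Q=(Q_L)_L$ is a smooth projection in $\mathcal M$, and $\ch(Q)-1$ is exact on $\RR^k/N\ZZ^k$. By Lemma~\ref{chern}, $[P]=[Q]$.

Both projections are full in every fibre, hence full in $\mathcal M$. So, in the monoid of Murray--von Neumann classes, for large $l$,
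\[
P+lP=Q+lP,\qquad P+lQ=Q+lQ .
\]
As in \cite{Bl}, for $\nu\ge2l$ this gives $\nu P=lP+(\nu-l)Q=\nu Q$. Take $\nu$ to be a power of $N$, and choose $W\in M_\nu(\mathcal M)$ with $W^*W=P^{\oplus\nu}$ and $WW^*=Q^{\oplus\nu}$. By approximation and polar decomposition we may take $W$ smooth. By equivariance, $P$ and $W$ have a finite common Lipschitz constant $\kappa$.

Rescale by setting $P'_L(t)=P_L(t/L)^{\oplus\nu}$ and $W'_L(t)=W_L(t/L)$. These maps take values in $B=M_{(k+1)\nu}(\mathsf B(C))$ and have Lipschitz constant at most $\kappa/L$. They satisfy $f(t-g)=\beta_gf(t)$ for $g\in NL\ZZ^k$, and
\[
W_L'^*W'_L=P'_L,\qquad W'_LW_L'^*=P'_{NL}.
\]

\emph{Step 2: almost invariant elements.} Suppose that $f\colon\RR^k\to B$ satisfies $f(t-g)=\beta_gf(t)$ for $g\in L\ZZ^k$, where $L$ is a power of $N$. Put
\[
\widehat f=\sum_{a\in\ZZ^k/L\ZZ^k}\beta_a(f(a))\otimes\mathsf p^L_a\in B\otimes D .
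\]
By (D2), this does not depend on the admissible $L$, and $f\mapsto\widehat f$ is a $*$-homomorphism. For $\alpha=\beta\otimes\delta$ we have
\[
\|\alpha_g(\widehat f)-\widehat f\|\le\operatorname{Lip}(f)\,|g| .
\]

\emph{Step 3: an exact cocycle.} Put $e=\widehat{P'_{L_0}}$. Define $V_{L_0}=e$ and $V_{NL}=\widehat{W'_L}V_L$. Then $V_L^*V_L=e$ and $V_LV_L^*=\widehat{P'_L}$. The elements $c^L_g=V_L^*\alpha_g(V_L)$ satisfy
\begin{align*}
c_g^{NL}-c_g^L&=V_L^*\,\widehat{W'_L}^{\,*}\bigl(\alpha_g(\widehat{W'_L})-\widehat{W'_L}\bigr)\alpha_g(V_L),\\
c^L_g\alpha_g(c^L_h)-c^L_{g+h}&=V_L^*\bigl(\alpha_g(\widehat{P'_L})-\widehat{P'_L}\bigr)\alpha_{g+h}(V_L).
\end{align*}
Both right sides have norm at most $\kappa|g|/L$. Since $\sum_{L\in\mathcal L}1/L<\infty$, the limits $c_g=\lim_Lc^L_g$ exist, and
\[
c_g\alpha_g(c_h)=c_{g+h},\qquad c_0=e,\qquad c_g^*=\alpha_g(c_{-g}).
\]
In particular, $c_gc_g^*=e$ and $c_g^*c_g=\alpha_g(e)$.

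The map $(a\otimes\mathsf e_{p,p'})\otimes x\mapsto(a\otimes\lambda_p^*x\lambda_{p'})\otimes\mathsf e_{p,p'}$ identifies $\mathsf B(C)\otimes D$ with $\mathsf B(C\circ\DD)$, and $\alpha$ with $\beta$. This is a stabilized UHF algebra and $e$ has trace $\nu$. So there is $y$ with $y^*y=e$ and $yy^*=\one_\nu\otimes\mathsf e_{0,0}$. Then $yc_g\alpha_g(y^*)=z_g\otimes\mathsf e_{0,g}$, where $z_g$ is a unitary of degree $g$ in $M_\nu(C\circ\DD)$. The cocycle identity becomes $z_gz_h=z_{g+h}$.
\end{proof}

\begin{theorem}\label{main}
Let $u$ and $v$ be twists.
\begin{enumerate}
\item If $\det u_{ij}/\det v_{ij}\in\mu$ for all $i<j$, then $\OO^u\circ\DD\gr\OO^v\circ\DD$.
\item Let $u$ be aperiodic. There is a graded embedding $\OO^v\to\OO^u$ if and only if $\det u_{ij}/\det v_{ij}\in\mu$ for all $i<j$.
\item Let $u$ be aperiodic. Then $\OO^u\gr\OO^v$ if and only if $v$ is aperiodic and $\det u_{ij}/\det v_{ij}\in\mu$ for all $i<j$.
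\end{enumerate}
\end{theorem}

\begin{proof}
Put $S=M_\nu(C^{u,v}\circ\DD)$ and $S'=M_\nu(C^{v,v}\circ\DD)$, with $\nu$ as in Proposition~\ref{flat}. Both are split, with degree zero part $M_{N^\infty}$. Permuting the factors gives $\OO^u\circ S'\gr\OO^v\circ S$. By Lemma~\ref{split},
\[
\OO^u\circ\DD\gr\OO^u\circ S'\circ\DD\gr\OO^v\circ S\circ\DD\gr\OO^v\circ\DD .
\]
This proves the first statement.

If $u$ is aperiodic and \eqref{det} holds, Lemma~\ref{absorb} now gives $\OO^v\circ\DD\gr\OO^u$. Composing with $\iota$ gives a graded embedding. If $v$ is aperiodic too, Lemma~\ref{absorb} gives $\OO^v\gr\OO^u$. Conversely, \eqref{det} is necessary by Lemma~\ref{nec}, and aperiodicity is invariant under graded isomorphism by Lemma~\ref{absorb}(iii).
\end{proof}

\begin{corollary}\label{scalar}
If $u$ is aperiodic and $q_{ij}^{n_in_j}=\det u_{ij}$, then $\OO^u\gr\OO^q$. For scalar twists, $\OO^q\gr\OO^{q'}$ if and only if all $q_{ij}/q'_{ij}$ lie in $\mu$.
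\end{corollary}

\begin{corollary}
Consider aperiodic single-vertex $k$-graphs with $n_i\ge2$ edges of colour $i$. If $N$ is even, their $C^*$-algebras are all gauge-equivariantly isomorphic. If $N$ is odd, the signs of the $\binom k2$ permutations $u_{ij}$ form a complete invariant for gauge-equivariant isomorphism.
\end{corollary}

\section{The case $G\ne\TT^k$}

For a closed subgroup $G\subset\TT^k$ let $G^\perp\subset\ZZ^k$ be its annihilator. Then $\Sigma\subset G$ if and only if $\prod_in_i^{h_i}=1$ for all $h\in G^\perp$.

\subsection{Equivariant $KK$-theory}

\begin{proposition}\label{kk}
For every twist $u$, the algebras $\OO^u$ and $\OO^1$ are joined by a zigzag of graded homomorphisms which are $KK^{\TT^k}$-equivalences.
\end{proposition}

\begin{proof}
Choose real $\theta_{ij}$ such that $q_{ij}=e^{2\pi\ii\theta_{ij}}$ satisfies $q_{ij}^{n_in_j}=\det u_{ij}$. Let $\mathcal A$ be the universal algebra generated by a central copy of $C[0,1]$ and $k$ Cuntz families with $s_{jb}s_{ia}=e^{2\pi\ii t\theta_{ij}}s_{ia}s_{jb}$. Its degree zero part is $C[0,1]\otimes M_{N^\infty}$. Theorem~\ref{main} and the evaluations at the endpoints give
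\[
\OO^u\xrightarrow{\ \iota\ }\OO^u\circ\DD\gr\OO^q\circ\DD\xleftarrow{\ \iota\ }\OO^q\longleftarrow\mathcal A\longrightarrow\OO^1 .
\]
Each arrow is a $KK$-equivalence on the degree zero parts, by the UCT. Hence it induces a $KK$-equivalence on $\mathsf B(\,\cdot\,)$. A $\ZZ^k$-equivariant homomorphism which is a $KK$-equivalence is a $KK^{\ZZ^k}$-equivalence \cite[Theorem 8.5]{MN}.

It remains to apply Baaj--Skandalis duality \cite{BS}. For compact abelian $G$, it identifies $KK^G(A,A')$ with $KK^{\widehat G}(A\rtimes G,A'\rtimes G)$, compatibly with products.
\end{proof}

\begin{remark}
In particular, $K_*(\OO^u)$ does not depend on $u$. For permutation twists this is the independence conjectured in \cite{BOS}.
\end{remark}

\subsection{The isomorphism $\OO^u\simeq_G\OO^1$}

\begin{lemma}\label{kirch}
Let $u$ be aperiodic, $A=\OO^u$ and $\Sigma\not\subset G$. Then $(A\rtimes G)\otimes\mathbb K$ is a stable Kirchberg algebra, and the dual action of $\widehat G$ on it is pointwise outer.
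\end{lemma}

\begin{proof}
Let $e$ be the tensor product of the averaging projection of $G$ with a minimal projection of $\mathbb K$. It is full in $(A\rtimes G)\otimes\mathbb K$, with corner $A^G$. By Takai duality, its corner in the further crossed product by $\widehat G$ is $A$, with the given action of $G$.

Suppose that a non-trivial $\chi\in\widehat G$ acts as $\Ad y$. Then $y^*\lambda_\chi$ commutes with $(A\rtimes G)\otimes\mathbb K$. Compressing by $e$ gives a unitary of $A$ which commutes with $A^G\supset A_0$ and is not fixed by $G$. This contradicts Lemma~\ref{absorb}(iii).

The same argument for $\TT^k$ shows that $\beta$ is pointwise outer on the simple algebra $\mathsf B(A)$. By \cite[Theorem 3.1]{Ki}, $\mathsf B(A)\rtimes G^\perp$ is simple. It is also nuclear, and $A^G$ is a corner of it.

Choose $p,p'\in\ZZ_+^k$ with $p-p'\in G^\perp$ and $\dim E_p\ne\dim E_{p'}$. Let $\xi$ and $\eta$ run over orthonormal bases of $E_{p'}$ and $E_p$. Then $(\xi^*\eta)$ is a non-square unitary matrix over $A^G$, so $A^G$ is not stably finite.

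Lemma~\ref{split}, applied to $M_{N^\infty}\otimes C^*(\ZZ^k)$, gives $\DD\gr M_{N^\infty}\otimes\DD$. By Lemma~\ref{absorb}, $A^G\simeq A^G\otimes M_{N^\infty}$. A simple algebra with this property is stably finite or purely infinite \cite[Theorem 4.1.10]{Ro}. So $A^G$ is purely infinite.
\end{proof}

\begin{theorem}\label{sub}
Let $G\subset\TT^k$ be a closed subgroup.
\begin{enumerate}
\item If $\Sigma\not\subset G$, then $\OO^u\simeq_G\OO_{n_1}\otimes\dots\otimes\OO_{n_k}$ for every aperiodic $u$.
\item If $\Sigma\subset G$, then $\OO^q\simeq_G\OO_{n_1}\otimes\dots\otimes\OO_{n_k}$ for only countably many scalar twists $q$.
\end{enumerate}
\end{theorem}

\begin{proof}
1. Proposition~\ref{kk} gives a $KK^{\widehat G}$-equivalence between $(\OO^u\rtimes G)\otimes\mathbb K$ and $(\OO^1\rtimes G)\otimes\mathbb K$. The maps in the zigzag are unital, so the equivalence preserves the class of the projection $e$ from the proof of Lemma~\ref{kirch}.

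We use \cite[Theorem 6.2]{GS}: for pointwise outer actions of a countable amenable group on stable Kirchberg algebras, every invertible equivariant $KK$-class is induced by a cocycle conjugacy. Lemma~\ref{kirch} shows that it applies here.

In a stable Kirchberg algebra, non-zero projections with equal $K_0$-classes are unitarily equivalent. So, after an inner perturbation, the cocycle conjugacy sends $e$ to $e$. It extends to a $G$-equivariant isomorphism of the crossed products by $\widehat G$. Its restriction to the corners at $e$ is the required isomorphism.

2. Put $A=\OO^1$, and extend $\tau$ to $A$ by the conditional expectation onto $A_0$. For $x\in A_h$ and $x'\in A_{-h}$ we have $\tau(xx')=\prod_in_i^{-h_i}\,\tau(x'x)$. So $\tau$ is a trace on $A^G$, and it is invariant under every $\varphi_i$.

Let $\psi\colon\OO^q\to A$ be a $G$-equivariant isomorphism. The unitaries $z_i$ from the proof of Lemma~\ref{nec} lie in $A^G$, and \eqref{z} becomes
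\begin{equation}\label{zq}
z_j\varphi_j(z_i)\varphi_i(z_j)^*z_i^*=q_{ij}\one .
\end{equation}
Suppose that unitaries $z'_i,z'_j\in A^G$ solve this equation with $q'_{ij}$, and lie within $1/10$ of $z_i,z_j$. Join the two solutions by short exponential paths, and let $c(t)$ be the left side of \eqref{zq} along them. Then $\|c(t)-q_{ij}\one\|<1$ and $\tau(c^*\dot c)=0$. So $\tau(\log(\overline q_{ij}c(t)))$ is constant, and $q'_{ij}=q_{ij}$. Since $A^G$ is separable, only countably many values $q_{ij}$ occur.
\end{proof}

\subsection{The algebras $\OO_n\otimes_q\OO_m$}

Let $k=2$. Write $n,m$ for $n_1,n_2$, and $s_c,t_c$ for the generators.

\begin{theorem}\label{two}
Let $|q|=1$ and let $G\subset\TT^2$ be a closed subgroup. Then $\OO_n\otimes_q\OO_m\simeq_G\OO_n\otimes\OO_m$ if and only if $\Sigma\not\subset G$ or $q\in\mu$.
\end{theorem}

\begin{proof}
By Corollary~\ref{scalar} and Theorem~\ref{sub}, it remains to prove necessity when $\Sigma\subset G\ne\TT^2$. In this case $G^\perp=\ZZ(a,-b)$ with $a,b>0$ and $n^a=m^b$. Put $A=\OO^1$ and $q=e^{2\pi\ii\theta}$, and let $\psi\colon\OO^q\to A$ be a $G$-equivariant isomorphism.

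Fix a bijection $\pi$ from the words of length $a$ in $n$ letters to the words of length $b$ in $m$ letters. Consider the unitary $w_q=\sum_\sigma s_\sigma t_{\pi(\sigma)}^*\in\OO^q$. The relation $s_c^*t_d=qt_ds_c^*$ gives
\begin{equation}\label{wq}
\varphi_1(w_q)w_q^*=q^b\Pi_1,\qquad\varphi_2(w_q)w_q^*=q^a\Pi_2,
\end{equation}
where $\Pi_1,\Pi_2$ are permutation matrices in the degree zero part, independent of $q$. Put $\kappa_i=\Delta(\Pi_i)$. These elements belong to the group $\frac12R/R$, which has order at most $2$.

The algebra $(\OO^q)^G$ is the crossed product of $M_{N^\infty}$ by $\Ad w_q$. By the Pimsner--Voiculescu sequence, its $K_0$-group is that of $M_{N^\infty}$, and its $K_1$-group is $R\,[w_q]\simeq R$. So $\Delta$ is defined for $A^G$, with values in $\RR/R$. By \eqref{wq}, each $\varphi_i$ acts trivially on $K_1(A^G)$. Hence
\[
r_i[z]=\Delta(\varphi_i(z)z^*)
\]
defines homomorphisms $r_i\colon K_1(A^G)\to\RR/R$ with $r_i[w_1]=\kappa_i$. They are $R$-linear, because $\RR/R$ has no $N$-torsion.

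We have $[\psi(w_q)]=c\,[w_1]$ for a unit $c$ of $R$, so $r_i[\psi(w_q)]=c\kappa_i=\kappa_i$. On the other hand, $\psi\varphi_i=\Ad z_i\circ\varphi_i\psi$, and $\Delta$ vanishes on commutators. Together with \eqref{wq} and the uniqueness of the trace on $M_{N^\infty}$, this gives
\[
r_1[\psi(w_q)]=b\theta+\kappa_1,\qquad r_2[\psi(w_q)]=a\theta+\kappa_2 .
\]
Thus $a\theta,b\theta\in R$. Applying $\Delta$ to \eqref{zq} gives, modulo $R$,
\begin{equation}\label{theta}
\theta=r_2[z_1]-r_1[z_2]\in R\kappa_1+R\kappa_2 .
\end{equation}
In particular $2\theta\in R$. If $a$ or $b$ is odd, it follows that $\theta\in R$.

If both are even, form the analogous unitary $y\in A$ of degree $(a/2,-b/2)$. Then $y^2w_1^*\in A_0$, so $[y^2]=[w_1]$ in $K_1(A^G)$. Also $\varphi_i(y)=\Pi'_iy$ for a permutation matrix $\Pi'_i$. Hence
\[
\kappa_i=r_i[y^2]=\Delta(\Pi'_i\,y\Pi'_iy^*)=2\Delta(\Pi'_i)=0,
\]
and \eqref{theta} gives $\theta\in R$.
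\end{proof}

\end{document}
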